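\documentclass[12pt]{article}
\title{On the rigidity of symplectic points of compact complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\gap}{\vspace{0.2cm}}

\begin{document}
\maketitle

\section{Introduction}

Namikawa proved in [Na] that every flat deformation of a {\bf Q}-factorial
projective symplectic variety with terminal singularities is locally trivial.
His proof needs the form to be symplectic on the whole variety: the form
identifies the tangent and cotangent sheaves, and it makes the Kuranishi space
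smooth. The later results known to us either keep this hypothesis (see [B-L]
for the K\"ahler theory), or are local and assume that the symplectic form is
deformed together with the singularity ([Na 3, Theorem 17], [Na 4], [N-O],
[X-Z]). The conclusion, however, concerns one point at a time. This suggests
the following question.
\gap

{\bf Problem}. {\em Let $p$ be a {\bf Q}-factorial terminal point of a compact
complex space $Z$. Suppose that $Z$ carries a 2-form which is symplectic near
$p$. Does every flat deformation of $Z$ preserve the singularity at $p$?}
\gap

We answer this affirmatively for all complete schemes when the base is reduced,
and for all complete terminal varieties over an arbitrary base. Two
counterexamples will show that the unrestricted statement is false.

Let $Z$ be a compact complex space whose reduction is in Fujiki's class $\cC$,
for instance a complete scheme over $\bC$. Let $p$ be a normal point of $Z$.
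Denote by $U$ the connected component of $Z_{reg}$ whose closure contains $p$,
and by $j: U \to Z$ the inclusion. By a {\em 2-form on $Z$} we mean a class
$\sigma \in F^2H^2(Z,\bC)$, where $F$ is the Hodge filtration. It induces a
closed holomorphic 2-form on $U$, again written $\sigma$. If $Z$ has rational
singularities, every holomorphic 2-form on $Z_{reg}$ arises in this way
(\S 2, (i)).

We call $\sigma$ {\em transversally symplectic at $p$} if there are germs of
holomorphic functions $z_1, \dots, z_k$ at $p$, with $\dim_p Z = 2m+k$, such
that
$$\sigma^m \wedge dz_1 \wedge \dots \wedge dz_k$$
has no zero on $U$ near $p$. The case $k=0$ says that $\sigma$ is symplectic
near $p$. Finally we put
$$\delta(Z,p) := \mathrm{rank}\,[H^2(U,\bQ) \to (R^2j_*\bQ)_p].$$
At a terminal point of a scheme, $\delta(Z,p)$ is the rank of the class group
of the Zariski local ring (Lemma 2). In that case $\delta(Z,p)=0$ means exactly
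that $Z$ is {\bf Q}-factorial at $p$.

For a flat deformation $\cZ \to (S,0)$ of $Z$, let $S_p \subset S$ be the
largest closed subgerm over which the induced deformation of the germ $(Z,p)$
is trivial. It exists by [F-K], [H-M]: a base change $S' \to S$ makes this
deformation trivial if and only if it factors through $S_p$.
\gap

{\bf Main Theorem}. {\em Let $Z$ be a compact complex space in class $\cC$, and
let $p$ be a terminal point at which some 2-form on $Z$ is transversally
symplectic. Let $\cZ \to (S,0)$ be any flat deformation of $Z$.

(1) If $\delta(Z,p)=0$, then $S_p \supset S_{red}$.

(2) If $Z$ is irreducible, and terminal outside an analytic subset of
codimension $\geq 4$, then the ideal of $S_p$ in $S$ is generated by
$\delta(Z,p)$ elements. In particular $S_p = S$ if $\delta(Z,p)=0$.}
\gap

In (1) nothing is assumed away from $p$; the space $Z$ may even be reducible or
non-reduced. In neither part is there a global condition on $K_Z$, or a
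condition on the Kuranishi space. The theorem of [Na] is the case of the next
corollary in which a single form is symplectic everywhere.
\gap

{\bf Corollary 1}. {\em Let $Z$ be a {\bf Q}-factorial complete variety with
terminal singularities. Then every flat deformation of $Z$ is trivial at each
point where some holomorphic 2-form on $Z_{reg}$ is transversally symplectic.}
\gap

{\bf Corollary 2}. {\em Let $M$ be a {\bf Q}-factorial projective symplectic
variety with terminal singularities, and let $Z \subset M$ be a general
complete intersection of very ample divisors with $\dim Z \geq 3$. Then every
flat deformation of $Z$, embedded in $M$ or not, is locally trivial.}
\gap

{\bf Example}. Let $M$ be O'Grady's moduli space $M_c$, with $c \geq 6$ even
([O]; see [Na], [K-L-S] for its {\bf Q}-factoriality). Its singular locus has
dimension $2c$. The transversal singularity at a general singular point is the
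cone of traceless $(c-2)\times(c-2)$ matrices of rank $\leq 1$. Cutting $M$ by
$2c$ general hyperplanes, we get a variety $Z$ with ample canonical class whose
singular points are isolated and isomorphic to this cone. Each of them is
smoothed locally by varying the trace. By Corollary 2, no deformation of $Z$
changes any of them, even to first order.
\gap

One can also drop the hypotheses ``{\bf Q}-factorial'' and ``terminal''. The
following result extends the implication (1) $\Rightarrow$ (2) of
[Na, Corollary 2].
\gap

{\bf Theorem 1}. {\em Let $Z$ be a complete scheme with a rational singularity
at $p$, and suppose that some 2-form on $Z$ is transversally symplectic at $p$.
If $Z$ has a flat deformation over a disc whose fibers $Z_t$ $(t \neq 0)$ are
smooth near $p$, then a Zariski neighborhood of $p$ has a projective crepant
resolution.}
\gap

The last section contains the two counterexamples. The first shows that
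$S_{red}$ cannot be replaced by $S$ in Main Theorem (1).
\gap

{\bf Theorem 2}. {\em There are a complete irreducible scheme $Z$, a
{\bf Q}-factorial terminal point $p \in Z$ at which a 2-form on $Z$ is
transversally symplectic, and a first order deformation of $Z$ which is not
trivial at $p$.}
\gap

A normal complex space is called {\bf Q}-factorial if every reflexive sheaf of
rank one has an invertible reflexive power ([B-L]). The second example shows
that this condition cannot replace $\delta = 0$. Thus the theorem of [Na]
becomes false if ``projective'' is weakened to ``in class $\cC$'', and so does
the non-smoothability statement deduced from it there.
\gap

{\bf Theorem 3}. {\em In every even dimension $\geq 8$ there is a singular
compact variety $Z$ in class $\cC$, with terminal singularities and with a
symplectic form on $Z_{reg}$, such that

(a) every reflexive sheaf of rank one on $Z$ is invertible;

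(b) $Z$ is smoothable by a flat deformation.}
\gap

{\bf Remark}. (1) It is not enough in Main Theorem that the form be symplectic
at a general point. Take a double cover of a smooth projective symplectic
fourfold, branched along a very ample divisor with one node. It is factorial,
terminal and smoothable.

(2) The scheme of Theorem 2 is non-reduced away from $p$. We do not know
whether Main Theorem (2) holds for all $Z$ with rational singularities.

\section{Proof of Main Theorem}

We shall extend $\sigma$ to a closed relative 2-form, and show that the local
periods of this form are the equations of $S_p$. The $T^1$-lifting argument of
[Na] is not used. Cohomology is taken in the classical topology. The letter $A$
denotes an Artinian local $\bC$-algebra, and a subscript $A$ denotes a flat
deformation over $A$. A {\em small extension} is a surjection $A' \to A$ whose
kernel $\bC\epsilon$ has length one.
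\gap

(i) {\bf Preliminaries}: We use the following known facts.

(i-a) ([De], [Fu]) Zariski open subsets of compact spaces in class $\cC$ carry
functorial mixed Hodge structures. If $E$ is a simple normal crossing divisor
on a compact manifold $Y$ in class $\cC$, the Hodge spectral sequence of
$\Omega^{\cdot}_Y(\log E)$ degenerates at $E_1$. In particular
$F^2H^2(Y\setminus E) = H^0(Y,\Omega^2_Y(\log E))$. Moreover
$W_2H^2(Y \setminus E)$ is the image of $H^2(Y)$.

(i-b) ([K-S]) On a complex space with rational singularities, holomorphic forms
on the regular locus extend to every resolution.

(i-c) Terminal singularities are rational, hence Cohen-Macaulay, and are smooth
in codimension 2. Let $X$ be Stein and terminal, and let $X^0 \subset X$ be the
complement of an analytic set of codimension $\geq 3$. Then $H^1(X^0,\cO)=0$
for reasons of depth. By induction on the length of $A$ we get
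$H^1(X^0_A,\cO)=0$, and functions on $X^0_A$ lift along small extensions. The
exponential sequence shows that $R^1j_*\bZ=0$ for $j: X_{reg} \to X$, and that
$\mathrm{Pic}(X_{reg})$ injects into $H^2(X_{reg},\bZ)$.

The next lemma is well known (cf. [Na 2, Lemma (1.2)]).
\gap

{\bf Lemma 1}. {\em Let $(X,x)$ be a rational singularity, and let
$\pi: Y \to X$ be a projective resolution which is an isomorphism over
$X_{reg}$. Put $Y_x := \pi^{-1}(x)$.

(1) $H^2(Y_x,\bQ)$ is pure of type $(1,1)$.

(2) A closed holomorphic 2-form on $X_{reg}$ has class zero in
$H^2(Y_x,\bC) = (R^2\pi_*\bC)_x$, and hence in $(R^2j_*\bC)_x$.}
\gap

{\em Proof}. Since $R^2\pi_*\cO_Y=0$, the group $H^2(Y_x,\bZ)$ consists of
Chern classes of line bundles. This gives (1). Being pure of weight 2,
$H^2(Y_x,\bC)$ injects into the cohomology of a resolution of $Y_x$. The form
in (2) extends to $Y$ by (i-b). On that resolution its class is both of type
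$(2,0)$ and of type $(1,1)$, so it is zero. Q.E.D.
\gap

If $Z$ is compact, in class $\cC$ and has rational singularities, then
$R^1\pi_*\bC=0$, so $H^2(Z)$ is the kernel of $H^2(Y) \to H^0(R^2\pi_*\bC)$.
Lemma 1 and (i-b) then give $F^2H^2(Z,\bC) = H^0(Z_{reg},\Omega^2)$, as stated
in the Introduction.
\gap

(ii) {\bf Q-factoriality}: The following is a pointwise form of the criterion
[Ko-Mo, (12.1.6)] used in [Na].
\gap

{\bf Lemma 2}. {\em Let $p$ be a terminal point of a scheme $Z$ of finite type
over $\bC$, not necessarily complete. Then
$\delta(Z,p) = \mathrm{rank}\,\mathrm{Cl}(\cO_{Z,p})$.}
\gap

{\em Proof}. By (i-c), the Chern class map
$\mathrm{Cl}(\cO_{Z,p})\otimes\bQ \to (R^2j_*\bQ)_p$ is injective. Its image
lies in the image of $H^2(U,\bQ)$, and we must prove the reverse inclusion. For
this we may replace $Z$ by an affine neighborhood of $p$ with rational
singularities. Take a resolution $Y \to Z$ as in Lemma 1 and a smooth
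projective compactification $\bar{Y}$, such that $\bar{Y}\setminus Y$ and
$\bar{Y}\setminus U$ are simple normal crossing divisors.

The cokernel of $H^2(Y) \to H^2(U)$ has weights $>2$, so its Hodge types are
among $(1,2)$, $(2,1)$, $(2,2)$. By (i-a) and (i-b) we have
$F^2H^2(Y)=F^2H^2(U)$. Hence the cokernel has $F^2=0$, and it vanishes.

The map $H^2(Y,\bQ) \to (R^2j_*\bQ)_p$ factors through $H^2(Y_p,\bQ)$, which is
of type $(1,1)$. By strictness, $H^2(Y,\bQ)$ and $H^2(\bar{Y},\bQ)$ have the
same image in $H^2(Y_p,\bQ)$. Since $H^2(\bar{Y},\bQ)$ is polarizable, this
image comes from rational $(1,1)$-classes on $\bar{Y}$, that is, from divisors.
Q.E.D.
\gap

(iii) {\bf Local periods}: Let $X_A$ be a deformation of a terminal germ
$(X,p)$, and let $\sigma_A$ be a closed relative 2-form on $(X_{reg})_A$. The
relative de Rham complex resolves the constant sheaf $A$, so $\sigma_A$ has a
class in $H^2(X_{reg},A)$. We denote its germ at $p$ by
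$$P(\sigma_A) \in (R^2j_*\bC)_p \otimes A.$$
The next lemma rests on the principle that Poisson deformations are controlled
by their periods ([K-V], [Na 3]).
\gap

{\bf Lemma 3}. {\em Assume that the reduction $\sigma$ of $\sigma_A$ is
transversally symplectic at $p$. Then $X_A$ is trivial at $p$ if and only if
$P(\sigma_A)=0$.}
\gap

{\em Proof}. If $X_A$ is trivial, $\sigma_A$ is an $A$-linear combination of
closed 2-forms on $X_{reg}$. Then $P(\sigma_A)=0$ by Lemma 1.

Conversely, let $P(\sigma_A)=0$. Choose a Stein representative $X$ on whose
regular locus the class of $\sigma_A$ vanishes and
$\sigma^m\wedge dz_1\wedge\dots\wedge dz_k$ has no zero. Lift the $z_i$ to
$X_A$, and let $w_1,\dots,w_k$ be coordinates of $\bC^k$. The form
$$\omega_A := \sigma_A + \sum dz_i \wedge dw_i$$
is symplectic on the smooth locus of $X_A \times \bC^k$, and its class is zero.
If $X_A\times\bC^k$ is trivial, then the composite
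$$X_A \times\{0\} \subset X_A\times\bC^k \cong X\times\bC^k\times\Spec A
\to X \times \Spec A$$
is the identity on the closed fiber, and so is an isomorphism by flatness. We
may therefore assume $k=0$.

Put $X^0 := X_{reg}$. Since $H^1(X^0_A,\cO)=0$, the first cohomology of the
sheaf of closed relative 1-forms injects into $H^2(X^0,A)$. Hence
$\omega_A=d\alpha_A$ for a global relative 1-form $\alpha_A$. Write
$\omega=d\alpha$ for the reduction. By induction on the length, it suffices to
prove the following for a small extension $A' \to A$: if
$\omega_{A'}=d\alpha_{A'}$, then a trivialization
$\phi: X^0_A \to X^0\times\Spec A$ with $\phi^*\omega=\omega_A$ lifts to such a
trivialization over $A'$.

We have $\alpha_A=\phi^*(\alpha+\gamma)$, where $\gamma$ is a closed 1-form on
$X^0$ with coefficients in $m_A$. Lift it to a closed 1-form $\gamma'$ with
coefficients in $m_{A'}$. Lift $\phi$ to trivializations $\phi_i$ over a Stein
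cover of $X^0$, and write
$$\alpha_{A'}=\phi_i^*(\alpha+\gamma'+\epsilon\beta_i), \qquad
\phi_j^*=\phi_i^*\circ(1+\epsilon L_{\xi_{ij}}),$$
with 1-forms $\beta_i$ and a cocycle of vector fields $\xi_{ij}$. Then
$$\beta_i-\beta_j = L_{\xi_{ij}}\alpha
= i_{\xi_{ij}}\omega + d(\alpha(\xi_{ij})).$$
Since $H^1(X^0,\cO)=0$, we can write $\alpha(\xi_{ij})=g_i-g_j$. Define vector
fields $v_i$ by $i_{v_i}\omega=\beta_i-dg_i$. Then $\xi_{ij}=v_i-v_j$, so the
maps $\phi_i^*\circ(1+\epsilon L_{v_i})$ glue. The resulting trivialization
takes $\omega$ to $\phi_i^*(\omega+\epsilon d\beta_i)=\omega_{A'}$.

Finally $\cO_{X_A}=j_*\cO_{X^0_A}$ by normality and flatness, so a
trivialization of $X^0_A$ extends to $X_A$. Q.E.D.
\gap

(iv) {\bf One-parameter deformations}: The next statement is a consequence of
Steenbrink's theory. For projective families of symplectic varieties, compare
[Na 1, Theorem 7].
\gap

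{\bf Proposition 1}. {\em Let $Z$ be a compact complex space in class $\cC$,
let $\sigma$ be a 2-form on $Z$, and let $U$ be a connected component of
$Z_{reg}$. Let $\cZ \to \Delta$ be a flat deformation over a disc. After a base
change $t \mapsto t^N$, the form $\sigma\vert_U$ extends to a closed relative
2-form on a neighborhood of $U$ in $\cZ$.}
\gap

{\em Proof}. We apply semistable reduction. After a base change and a shrinking
of $\Delta$, there are a manifold $\cY$ and a projective morphism
$\mu: \cY \to \cZ$ which is bimeromorphic onto the irreducible component
containing $U$, such that the central fiber $Y=\bigcup Y_i$ of
$f: \cY \to \Delta$ is a reduced simple normal crossing divisor. The strata of
$Y$ are in class $\cC$, so they have Hodge decompositions. Steenbrink's theorem
([St 1], [P-S, \S 11.2]) uses only this property of the strata. It says that,
near $0$, the sheaves $R^bf_*\Omega^a_{\cY/\Delta}(\log Y)$ are locally free
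and commute with base change, and that the relative Hodge spectral sequence
degenerates at $E_1$.

The class $\mu^*\sigma$ gives a holomorphic 2-form $\sigma_i$ on each $Y_i$.
The forms $\sigma_i$ and $\sigma_j$ are cohomologous on $Y_i\cap Y_j$, hence
equal there. So they define a section of $\Omega^2_Y/(\mathrm{torsion})$
([Fr, Proposition 1.5]), and therefore a section of
$\Omega^2_{\cY/\Delta}(\log Y)\vert_Y$. By Steenbrink's theorem, this section
lifts to a closed relative form on $\cY$.

Near $U$ the map $\cZ\to\Delta$ is smooth, and $\mu$ is an isomorphism outside
a subset of codimension $\geq 2$ of $\cZ$. The form descends by Hartogs'
theorem. It agrees with $\sigma$ on a dense open subset of $U$, hence on $U$.
Q.E.D.
\gap

(v) {\bf Infinitesimal deformations}: In this part $Z$ is compact, irreducible,
in class $\cC$ and of dimension $n$. We assume that it is terminal outside an
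analytic set $\Sigma_0 \subset \mathrm{Sing}(Z)$ of codimension $\geq 4$.
Unlike in [Na], there may be singularities in codimension 3, and the Hodge
degeneration on $U=Z_{reg}$ used there is not available. We shall lift the
local primitives of $\sigma$ instead.

Let $V \subset Z\setminus\Sigma_0$ be the set of points whose index one cover
has embedding dimension $\leq n+1$. Its complement $\Sigma_1$ in
$Z\setminus\Sigma_0$ is analytic. It has codimension $\geq 4$, because general
hyperplane sections of a terminal space are terminal, and a 3-dimensional
Gorenstein terminal point is a hypersurface singularity ([Re]). For a
deformation $Z_A$ we put $\Omega^{[1]}_A := (j_*\Omega^1_{U_A/A})\vert_V$, and
we omit the subscript when $A=\bC$.
\gap

{\bf Lemma 4}. {\em For a small extension $A' \to A$ and a deformation
$Z_{A'}$, the sequence
$0 \to \Omega^{[1]} \to \Omega^{[1]}_{A'} \to \Omega^{[1]}_A \to 0$ is exact.}
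\gap

{\em Proof}. Only the surjectivity needs a proof. A point of $V$ has a Stein
neighborhood $X=\tilde{X}/G$, where $G$ is finite, $\tilde{X}$ is a terminal
hypersurface with coordinates $y_0,\dots,y_n$, and the preimage $\tilde{X}^0$
of $X_{reg}$ is \'etale over $X_{reg}$. The deformation of $X_{reg}$ lifts
$G$-equivariantly to $\tilde{X}^0$, and the $y_i$ lift to $\tilde{X}^0_{A'}$ by
(i-c).

The conormal sequence $0\to\cO\to\cO^{n+1}\to\Omega^1\to 0$ and
$H^1(\tilde{X}^0,\cO)=0$ show that every 1-form on $\tilde{X}^0$ can be written
as $\sum g_i\,dy_i$. Since functions lift, induction on the length gives the
same for relative 1-forms on $\tilde{X}^0_A$. Such a form lifts to $A'$. Now
average over $G$. Q.E.D.
\gap

Let $\pi: Y \to Z_{red}$ be a projective resolution which is an isomorphism
over $U$, such that $E := Y\setminus U$ is a simple normal crossing divisor.
Put $Y_V:=\pi^{-1}(V)$. Consider the complexes
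$$\cK := [\cO_V \stackrel{d}\to \Omega^{[1]}], \qquad
\cK_Y := [\cO_Y \stackrel{d}\to \Omega^1_Y(\log E)],$$
placed in degrees 0 and 1.
\gap

{\bf Lemma 5}. {\em (1) Restriction gives isomorphisms
$$H^2(U,\bC)/F^2 = \mathbf{H}^2(Y,\cK_Y) \cong \mathbf{H}^2(Y_V,\cK_Y)$$
and $H^0(Y,\Omega^2_Y(\log E)) \cong H^0(U,\Omega^2_U)$.

(2) The map $\iota: \mathbf{H}^2(V,\cK) \to \mathbf{H}^2(Y_V,\cK_Y)$ is
injective.

(3) The map $H^2(V,\bC) \to \mathbf{H}^2(V,\cK)$ is surjective.}
\gap

{\em Proof}. (1) The first equality is (i-a). By Steenbrink's vanishing theorem
([St 2]; for analytic spaces it follows from the direct image theorem of [Sa]),
the complex
$$\mathcal{G}_a := R\pi_*(\Omega^{n-a}_Y(\log E)(-E))$$
has cohomology only in degrees $0,\dots,a$. Embed $Z$ locally in a manifold $T$
of dimension $n+c$. Duality gives
$$R\pi_*\Omega^a_Y(\log E) \cong
R\underline{\mathrm{Hom}}_{\cO_T}(\mathcal{G}_a,\omega_T)[c].$$
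If $\Sigma$ is an analytic set of dimension $\leq n-4$, then
$\underline{H}^i_{\Sigma}(\omega_T)=0$ for $i<c+4$. Hence
$$\underline{H}^i_{\Sigma}(R\pi_*\Omega^a_Y(\log E))=0 \qquad (i+a\leq 3).$$
So removing $\pi^{-1}(\Sigma)$ changes neither $\mathbf{H}^2(\cK_Y)$ nor
$H^0(\Omega^2_Y(\log E))$. Apply this first to $\Sigma_0$ and then to
$\Sigma_1$. For the second isomorphism, note also that a 2-form on $U$ extends
to $Y_V$ by (i-b).

(2) Over $V$ we have $R\pi_*\cO_Y=\cO_V$ and
$\pi_*\Omega^1_Y(\log E)=\Omega^{[1]}$. So the cone of $\cK\to R\pi_*\cK_Y$ has
cohomology only in degrees $\geq 2$.

(3) Let $\kappa\in\mathbf{H}^2(V,\cK)$. By (1) there is $\gamma\in H^2(U,\bC)$
with image $\iota(\kappa)$. Let $X\subset V$ be a Stein open set. Then
$\mathbf{H}^2(X,\cK)=0$, so $\gamma$ maps to zero in
$\mathbf{H}^2(\pi^{-1}(X),\cK_Y)$. This means that $\gamma\vert_{X_{reg}}$ is
the class of a closed logarithmic 2-form on $\pi^{-1}(X)$. By Lemma 1, $\gamma$
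maps to zero in $H^0(V,R^2j_*\bC)$. Since $R^1j_*\bC=0$ on $V$, the class
$\gamma$ comes from some $\bar{\gamma}\in H^2(V,\bC)$. By (2), $\bar{\gamma}$
maps to $\kappa$. Q.E.D.
\gap

Define $\cB_A$ by the exact sequence of sheaves on $V$
\begin{equation}
0 \to A \to \cO_{V_A} \stackrel{d}\to \Omega^{[1]}_A \to \cB_A \to 0.
\end{equation}
A section $b_A$ of $\cB_A$ gives a closed relative 2-form $db_A$ on $U_A$.
\gap

{\bf Proposition 2}. {\em Every 2-form $\sigma$ on $Z$ equals $db$ on $U$ for
some $b \in H^0(V,\cB)$. For every small extension $A'\to A$ and every
deformation $Z_{A'}$, the map $H^0(V,\cB_{A'}) \to H^0(V,\cB_A)$ is
surjective.}
\gap

{\em Proof}. For $A=\bC$, sequence (1) gives an exact sequence
$$H^0(V,\cB) \to H^2(V,\bC) \to \mathbf{H}^2(V,\cK) \to H^1(V,\cB)
\to H^3(V,\bC).$$
By Lemma 5 (1), (2), the class $\sigma\vert_V$ maps to zero in
$\mathbf{H}^2(V,\cK)$. So there is $b \in H^0(V,\cB)$ such that $db$ and
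$\sigma$ are cohomologous on $U$. Both are logarithmic on $Y$ by Lemma 5 (1),
so they are equal by (i-a).

By Lemma 5 (3), the map $H^1(V,\cB)\to H^3(V,\bC)$ is injective. By Lemma 4,
the sequences (1) for $\bC$, $A'$ and $A$ form a short exact sequence of
complexes. The obstruction to lifting $b_A \in H^0(V,\cB_A)$ therefore lies in
$H^1(V,\cB)$. Up to sign, its image in $H^3(V,\bC)$ is the obstruction to
lifting the class of $b_A$ from $H^2(V,A)$ to $H^2(V,A')$. The latter is zero,
because $A'\to A$ splits as a map of vector spaces. Hence $b_A$ lifts. Q.E.D.
\gap

(vi) {\bf End of the proof}: For (1), take any holomorphic arc
$(\Delta,0)\to(S,0)$. After a base change, Proposition 1 gives closed relative
forms $\sigma_r$ on $U_{A_r}$ lifting $\sigma$, where $A_r=\bC[t]/(t^{r+1})$.
The period $P(\sigma_r)$ comes from $H^2(U,\bC)\otimes A_r$, so it is zero when
$\delta(Z,p)=0$. By Lemma 3 the deformation is trivial at $p$ over every $A_r$.
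Hence the ideal of $S_p$ vanishes on the arc to all orders. Since the arc is
arbitrary, $S_p\supset S_{red}$.

For (2), put $R:=\hat{\cO}_{S,0}$, and let $I \subset R$ be the completed ideal
of $S_p$. Proposition 2 gives compatible closed lifts of $\sigma$ over all
$R/m_R^r$. Their periods define an element of
$$\mathrm{im}[H^2(U,\bC)\to(R^2j_*\bC)_p]\otimes R \cong R^{\delta(Z,p)}.$$
Let $J \subset R$ be the ideal generated by its components. By Lemma 3, an
ideal of finite colength in $R$ contains $I$ if and only if it contains $J$.
Thus $I=J$. The minimal number of generators of an ideal is unchanged by
completion, so (2) follows. Q.E.D.

\section{Applications}

Corollary 1 follows from Main Theorem (2), Lemma 2 and the remark after
Lemma 1.
\gap

{\em Proof of Corollary 2}. The variety $Z$ is terminal by Bertini's theorem.
The restriction $\mathrm{Cl}(M)\to\mathrm{Cl}(Z)$ is bijective by [R-S], since
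$\dim Z\geq 3$. So $Z$ is {\bf Q}-factorial. It remains to show that the
symplectic form $\omega$ of $M$ restricts to a form which is transversally
symplectic at every $p\in Z$.

By [Ka], $M$ has a finite stratification by smooth symplectic leaves. Let $L$
be the leaf through $p$, and write $\dim L=2d$, $\dim M=2m+2d$. Since $Z$ is
general, its local equations $h_1,\dots,h_r$ can be completed to a system
$u=(h_1,\dots,h_r,z_1,\dots,z_k)$ which restricts to local coordinates on $L$.
The Pfaffian of the matrix of Poisson brackets $\{u_i,u_j\}$ is then a unit at
$p$. On $M_{reg}$ we have
$$\omega^m\wedge du_1\wedge\dots\wedge du_{2d}
= c\cdot\mathrm{Pf}(\{u_i,u_j\})\,\omega^{m+d}$$
with a constant $c\neq 0$. Hence $\omega^m\wedge dz_1\wedge\dots\wedge dz_k$
has no zero on $Z_{reg}=Z\cap M_{reg}$ near $p$. Q.E.D.
\gap

{\em Proof of Theorem 1}. The form $\sigma^m\wedge dz_1\wedge\dots\wedge dz_k$
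generates the canonical sheaf at $p$, and this property depends only on the
$z_i$ modulo $m_p^2$. So we may take the $z_i$ algebraic. Choose an affine
neighborhood $X$ of $p$, with rational singularities, on which this form is a
generator. Let $Y\to X$ be a {\bf Q}-factorial terminalization ([BCHM]). We
shall show that $Y$ is smooth over $p$.

After a base change, Proposition 1 gives a formal deformation
$\{(X_r,\sigma_r)\}$ over the rings $A_r=\bC[t]/(t^{r+1})$. It is algebraic by
GAGA, because $Z$ is complete and the form is a section of the coherent sheaf
$\mu_*\Omega^2_{\cY/\Delta}(\log Y)$ in the notation of that proof. We multiply
$X_r$ and $Y$ by $\mathbf{A}^k$ and add $\sum dz_i\wedge dw_i$ to the form, as
in Lemma 3. Thus we may assume that $X$ is an affine symplectic variety and
that $\{X_r\}$ is a Poisson deformation. Put
$R:=\varprojlim \hat{\cO}_{X_r,p}$. By hypothesis $R[1/t]$ is regular.

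We use the following result of [Na 4, \S 5]. The hulls of the Poisson
deformation functors of $X$ and $Y$ are formal power series rings of the same
dimension, and blowing down induces a finite map between them. So, after
another base change, $\{X_r\}$ is the blow-down of a Poisson deformation
$\{Y_r\}$ of $Y$. A relatively ample line bundle lifts to all $Y_r$, since
$H^2(Y,\cO_Y)=0$. Grothendieck's existence theorem then gives a projective
birational morphism $g: \hat{Y}\to\Spec R$, where $\hat{Y}$ is flat over
$\bC[[t]]$, normal and Gorenstein.

The canonical sheaf of $\hat{Y}$ is trivial, because it is trivial modulo $t$
and $H^1(Y,\cO_Y)=0$. Hence $g$ is crepant. Since $R[1/t]$ is regular, $g$ is
an isomorphism over $\Spec R[1/t]$.

Let $y\in Y$ be a closed point over $p$. By Lemma 2 we have $\delta(Y,y)=0$.
The induction in Lemma 3 therefore gives compatible trivializations of the
$Y_r$ at $y$, and
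$$\hat{\cO}_{\hat{Y},y}\cong\hat{\cO}_{Y,y}[[t]].$$
This ring is regular away from $t=0$. In particular its localization at the
prime ideal $m_y[[t]]$ is regular. That localization is faithfully flat over
$\hat{\cO}_{Y,y}$, so $Y$ is smooth at $y$. Q.E.D.

\section{Counterexamples}

(i) {\bf A quartic surface}: Both examples come from one K3 surface. Let
$G=(\bZ/2)^2$ act on $\bP^3$ by the double transpositions of the coordinates
$x_0,\dots,x_3$. The $G$-invariant quadratic forms have no common zero. Let
$q_1$, $q_2$ be general ones. By Bertini's theorem the divisor
$q_1q_2x_0x_1x_2x_3=0$ has simple normal crossings. For general $a\in\bC$ the
quartic
$$W: \quad q_1q_2=a\,x_0x_1x_2x_3$$
is smooth, since a singular point in the base locus of this pencil would lie on
four of the six components. The group $G$ lies in $SL_4$ and fixes the
equation, so it preserves the 2-form of $W$.

Let $H$ be the hyperplane class. The plane $x_i=0$ cuts out two smooth conics
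$$C_i=\{x_i=q_1=0\}, \qquad C'_i=\{x_i=q_2=0\}.$$
The group $G$ permutes the $C_i$ simply transitively, and likewise the $C'_i$.
We have
$$\sum C_i \sim \sum C'_i \sim 2H, \qquad C_i\cdot C'_i=4, \qquad
C_i\cdot C_j=2 \quad (i\neq j).$$

For $v=(0,H,1)$ or $(0,H,2)$, the moduli space of sheaves with Mukai vector $v$
which are stable for a $v$-generic polarization is an irreducible symplectic
sixfold. The Mukai map $\theta$ is a Hodge isometry from $v^{\perp}$ to its
second cohomology with the Beauville-Bogomolov form $q$ ([Yo]).

Let $\mathcal{A}$, $\mathcal{A}'$ be line bundles on the two conics of a plane
section. Suppose that the non-split extensions of $\mathcal{A}$ by
$\mathcal{A}'$ are stable, with Mukai vector $v$. There are no non-zero maps
between $\mathcal{A}$ and $\mathcal{A}'$, so these extensions form an embedded
$\bP(\mathrm{Ext}^1(\mathcal{A},\mathcal{A}'))=\bP^3$ in the moduli space. The
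universal extension shows that a line $\ell$ in it satisfies
\begin{equation}
\theta(w)\cdot\ell=\langle w,v(\mathcal{A}')\rangle
=-\langle w,v(\mathcal{A})\rangle \qquad (w\in v^{\perp}),
\end{equation}
with a suitable choice of the sign of $\theta$.
\gap

(ii) {\bf Proof of Theorem 2}: Take $v=(0,H,2)$, and let $N$ be the
normalization of the moduli space of $H$-semistable sheaves. The strictly
polystable sheaves are the $\cO_C\oplus\cO_{C'}$ for pairs of conics with
$C+C'\in|H|$, and there are finitely many of them. A generic polarization close
to $H$ gives a symplectic resolution $\tilde{N}\to N$ whose non-trivial fibers
are projective 3-spaces of extensions. So $N$ is a projective symplectic
sixfold with isolated terminal singularities. The group $G$ acts on $N$ and
preserves its form $\sigma$. The isomorphism
$\theta: v^{\perp}\to H^2(\tilde{N})=H^2(N_{reg})$ is $G$-equivariant.

Let $p_0\in N$ be the point $\cO_{C_0}\oplus\cO_{C'_0}$, and let $\ell$ be a
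line in the fiber over it. A class in $H^2(N_{reg})$ vanishes near $p_0$
exactly when it has degree zero on $\ell$. Since
$\sum v(\cO_{C_i})=(0,2H,4)=2v$, formula (2) shows that
\begin{equation}
\mbox{every $G$-invariant class in $H^2(N_{reg},\bQ)$ vanishes near $p_0$.}
\end{equation}

Fix a non-trivial character $\chi$ of $G$, and put
$w=(0,\sum_g\chi(g)\,gC_0,0) \in v^{\perp}$. Then $\theta(w)=c_1(L)$ for a line
bundle $L$, and $L\cdot\ell=\pm4$. Let
$$\xi\in H^1(N_{reg},\Omega^1)\cong H^1(N_{reg},\Theta)\cong
\mathrm{Ext}^1(\Omega^1_N,\cO_N)$$
be the Atiyah class of $L$; the last isomorphism is [Ko-Mo, 12.5.6]. The class
$\xi$ does not vanish on any punctured neighborhood of $p_0$. Otherwise $L$
would have a holomorphic connection there, and its curvature would contradict
Lemma 1 (2).

The Kuranishi space of $N$ is smooth ([Na 2, (2.5)]). It is universal, because
$N$ has no vector fields. Linearizing the action of $G$ on it, we obtain a
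$G$-equivariant deformation $\mathcal{N}\to\Delta$ with Kodaira-Spencer class
$\xi$, where $G$ acts on the coordinate $\lambda$ of $\Delta$ by $\chi$.

Let $B$ be an elliptic curve, on which $G=B[2]$ acts by translations. There is
a rational function $\varphi$ on $B$ which transforms by $\chi$ and whose polar
divisor is the reduced divisor $B[2]$. Indeed the residues $\chi(g)$ have sum
zero, and we may project a function with these residues to the
$\chi$-eigenspace. Put $B^0:=B\setminus B[2]$, and let $\epsilon^2=0$.
\gap

{\bf Claim}. {\em $B^0\times\Spec\bC[\epsilon]$ has a $G$-equivariant
compactification $\Gamma_{\epsilon}$, flat over $\bC[\epsilon]$, on which
$\epsilon\varphi$ extends to a regular function $\lambda$ of character $\chi$
with $\lambda^3=0$. The normalization $B\to(\Gamma_{\epsilon})_{red}$ is a
homeomorphism.}
\gap

{\em Proof}. Let $\cO$ be the local ring of $B$ at a pole of $\varphi$, and put
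$t=1/\varphi$. Let $\Lambda:=\bC[\epsilon][\lambda]/(\lambda^3)$. We make
$$J:=\bC[\epsilon]\,\tau\oplus t^2\cO[\epsilon]$$
a $\Lambda$-module, where $\tau$ is a new symbol, by the rules
$$\lambda\cdot\tau=0,\qquad \lambda\cdot t^2=\tau,\qquad
\lambda\cdot t^3h=\epsilon t^2h \quad (h\in\cO).$$
One checks that $\lambda^3$ acts as zero. Let
$\rho: J\to\cO[1/t][\epsilon]$ be the inclusion on the second summand, with
$\rho(\tau)=\epsilon t$. It is $\Lambda$-linear if $\lambda$ acts on the target
as $\epsilon/t$.

For $x,y\in J$ define $xy:=\rho(x)\rho(y)$, regarded as an element of the
submodule $t^4\cO+\epsilon t^3\cO$ of $J$. On this submodule $\lambda$ acts as
$\epsilon/t$. So the product is $\Lambda$-bilinear, commutative and
associative. Hence $\Lambda\oplus J$ is a local $\Lambda$-algebra, free over
$\bC[\epsilon]$. Its reduction is the cusp $\bC\oplus t^2\cO$, and inverting
$t^2$ gives $\cO[1/t][\epsilon]$ with $\lambda=\epsilon\varphi$. We insert this
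local ring at each of the four poles. The group $G$ acts on $t$, $\lambda$ and
$\tau$ by $\chi$. Q.E.D.
\gap

Regard $\lambda$ as an equivariant morphism $\Gamma_{\epsilon}\to\Delta$, and
put
$$Z_{\epsilon}:=(\mathcal{N}\times_{\Delta}\Gamma_{\epsilon})/G.$$
The action is free, so $Z_{\epsilon}$ is flat over $\bC[\epsilon]$. Its closed
fiber $Z$ is a nilpotent thickening of a projective variety, hence a complete
scheme. The morphism $(N\times B)/G\to Z$ is a homeomorphism, so it identifies
the mixed Hodge structures. Thus $\sigma$ is a 2-form on $Z$.

Choose $b\in B^0$ with $\varphi(b)\neq0$, and let $p\in Z$ be the image of
$(p_0,b)$. Near $p$ the space $Z$ is isomorphic to $N\times B$. So $p$ is
terminal, and $\sigma$ is transversally symplectic at $p$ with $k=1$.

A class on $Z_{reg}=(N_{reg}\times B^0)/G$ restricts to a $G$-invariant class
on $N_{reg}\times\{b\}$, since $B^0$ is connected. By (3) we get
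$\delta(Z,p)=0$, and $Z$ is {\bf Q}-factorial at $p$ by Lemma 2. On the regular
locus near $p$, the Kodaira-Spencer class of $Z_{\epsilon}$ is $\varphi\xi$. It
does not vanish on any neighborhood of $p$, as one sees by restricting to
$N_{reg}\times\{b\}$. Q.E.D.
\gap

(iii) {\bf Proof of Theorem 3}: Yoshioka [Yo] obtained non-K\"ahler symplectic
manifolds by flopping one of several disjoint projective spaces. We shall
instead contract an orbit of disjoint projective spaces whose lines add up to
an isotropic class.

Take $v=(0,H,1)$. Then $H$-semistable sheaves are stable, and $G$ acts
symplectically on their moduli space $M$. Let $\cO_{C'_i}(-1)$ be the line
bundle of degree $-1$ on $C'_i\cong\bP^1$. A non-split extension
$$0\to\cO_{C'_i}(-1)\to\mathcal{E}\to\cO_{C_i}\to0$$
is stable, since each of its proper subsheaves has Euler characteristic
$\leq0$. So we obtain four Lagrangian submanifolds $P_i\cong\bP^3$ of $M$,
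permuted by $G$. They are disjoint, because the sheaves have different
supports.

Let $\ell_i$ be a line in $P_i$. We have
$\sum v(\cO_{C'_i}(-1))=(0,2H,0)=2v-(0,0,2)$. Put $f:=\theta(0,0,-2)$. This is
a non-zero $G$-invariant $(1,1)$-class with $q(f)=0$. By (2),
\begin{equation}
x\cdot\ell_i=\frac{1}{4}\,q(x,f) \qquad \mbox{for all } x\in H^2(M,\bC)^G.
\end{equation}
A symplectic involution has trace 6 on $H^2(W)$. So $H^2(W)^G$ has rank 10, and
$H^2(M)^G$ has rank 11.

By the local Torelli theorem, the base of the $G$-equivariant deformations of
$M$ is an open subset $D$ of the smooth quadric $q=0$ in $\bP(H^2(M,\bC)^G)$.
By [Vo], a Lagrangian submanifold deforms along the locus where the class of
the symplectic form restricts to zero on it. So, by (4), the $P_i$ deform along
$D\cap f^{\perp}$. They remain disjoint copies of $\bP^3$ permuted by $G$. The
hyperplane $f^{\perp}$ meets the quadric in an irreducible quadric which spans
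$f^{\perp}$. Hence a very general point of $D\cap f^{\perp}$ gives a K\"ahler
manifold $M'$ with
\begin{equation}
H^2(M',\bQ)^G\cap H^{1,1}(M')=\bQ f.
\end{equation}

Let $\Delta\subset D$ be a disc through this point, transversal to $f^{\perp}$,
and let $\mathcal{M}\to\Delta$ be the family over it. The normal bundle of
$P_i$ in $\mathcal{M}$ is an extension of $\cO$ by $\Omega^1_{\bP^3}$. By (4),
the period of the symplectic form on $\ell_i$ has non-zero derivative. So $P_i$
does not deform to first order, and the extension does not split. The normal
bundle is therefore $\cO(-1)^{\oplus4}$, as in [Hu].

By Grauert's criterion there is a $G$-equivariant contraction
$\nu:\mathcal{M}\to\bar{\mathcal{M}}$ of the $P_i$ to four points, and
$\bar{\mathcal{M}}$ is flat over $\Delta$. Since $K_{\mathcal{M}}$ is trivial,
$R^1\nu_*\cO_{\mathcal{M}}=0$ by Grauert-Riemenschneider vanishing. So the
central fiber $\bar{M}$ is normal, and $M'\to\bar{M}$ is a small crepant
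resolution. In particular $\bar{M}$ is terminal, and it is singular at the four
points.

Let $T$ be a complex torus of positive even dimension with a constant
symplectic form. Let $G$ act freely on $T$ by translations, and put
$$Z:=(\bar{M}\times T)/G.$$
This variety is singular, terminal and symplectic. It is in class $\cC$, being
bimeromorphic to the K\"ahler manifold $(M'\times T)/G$. The family
$(\bar{\mathcal{M}}\times T)/G\to\Delta$ is a smoothing of $Z$, which proves
(b).

Let $\mathcal{F}$ be a reflexive sheaf of rank one on $Z$. Its reflexive
pull-back to $M'\times T$ is a $G$-invariant line bundle $\mathcal{L}$. The
class $c_1(\mathcal{L}\vert_{M'\times\{s\}})$ does not depend on $s \in T$, so
it is $G$-invariant. By (5) it is a multiple of $f$. By (4) and $q(f)=0$, it
has degree zero on every $\ell_i$. Since $\bar{M}\times T$ has rational
singularities, the exponential sequence shows that $\mathcal{L}$ is trivial
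near each fiber of $M'\times T\to\bar{M}\times T$. So $\mathcal{L}$ descends to
a line bundle on $\bar{M}\times T$. This line bundle agrees with the pull-back
of $\mathcal{F}$ on the regular locus, hence everywhere by reflexivity. As
$\bar{M}\times T\to Z$ is \'etale, $\mathcal{F}$ is invertible. This proves
(a). Q.E.D.

\end{document}
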